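\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}\tau}}

\title{A Short Proof of Permanence for Weakly Reversible\\
Mass-Action Systems with a Single Linkage Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subtracting a multiple of the distance to a boundary point from the
Horn--Jackson function gives a short, self-contained proof that weakly
reversible mass-action systems with a single linkage class and bounded
kinetics have a compact, forward invariant, absorbing set in every positive
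stoichiometric class.
\end{abstract}

\section{Introduction}

The entropy-like function $V$ of Horn and Jackson \cite{HJ} was introduced for
complex balanced systems, but it is useful well beyond them. For weakly
reversible networks with a single linkage class, Anderson \cite{A11a,A11b} used
it to study persistence and to prove boundedness. Permanence was obtained by
Gopalkrishnan, Miller, and Shiu \cite{GMS13,GMS14} for all strongly endotactic
networks, and Anderson, Cappelletti, Kim, and Nguyen \cite{ACKN} approached it
through tiers. Boros and Hofbauer \cite{BH} gave an elementary proof in the
single linkage class case, with the stronger conclusion that there is a compact
absorbing set which is also forward invariant. The main obstacle is that $V$
stays finite at the boundary of the orthant, so its decrease does not by itself
keep solutions away from there. In \cite{BH}, this is overcome by projecting
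the network onto subsets of the species, analysing accumulation points with a
maximal set of zero coordinates, and working through the faces of the
stoichiometric class in order of dimension.

Here we prove the theorem of \cite{BH} without any of these three steps. The
starting point is that, near the boundary, $V$ decreases faster than any
prescribed multiple of the speed of the solution. Hence, for any boundary point
$b$ and any $N>0$, the function
\[
H_b(x)=V(x)-N|x-b|
\]
also decreases outside a compact subset of the stoichiometric class. For large
$N$, this function has a peak at $b$, so one of its sublevel sets is forward
invariant and omits $b$. Intersecting these sets over all $b$ removes the whole
boundary at once. The estimate on $V$ is essentially contained in \cite{BH},
where only its sign is used afterwards, and we reprove it in a few lines.
Perturbing a function by a multiple of the distance is familiar from Ekeland's
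variational principle \cite{E}. We have not seen it used in this way for
reaction networks.

Sections~\ref{sec:notations} and~\ref{sec:crnt} fix the terminology, and
Section~\ref{sec:main} contains the theorem and a comparison with recent work.
Two lemmata are proved in Section~\ref{sec:lemmata}, and the theorem is deduced
in Section~\ref{sec:proof}. Section~\ref{sec:examples} comments on the method
through two examples, and Appendix~\ref{sec:digraph} records the logical
structure.

\section{Notations}\label{sec:notations}

We write $\R^n_+$ for the positive orthant and $\R^n_{\ge0}$ for its closure,
$\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and
norm, and $\overline{A}$ for the closure of a set $A$. If $x\in\R^n_+$ and
$y\in\R^n$, then $\log x$ is taken coordinatewise and
$x^y=e^{\langle\log x,y\rangle}$.

\section{Mass-action systems}\label{sec:crnt}

A \emph{reaction network} on $n$ species consists of \emph{complexes}
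$y_1,\dots,y_m\in\R^n$ and a set $\cR$ of \emph{reactions}, which are the edges
of a digraph on $\{1,\dots,m\}$. The complexes may have negative or non-integer
entries, and they need not be distinct. The network is \emph{weakly reversible
with a single linkage class} if the digraph is strongly connected.

A \emph{mass-action system with bounded kinetics} is a differential equation
\begin{equation}\label{eq:ode}
\dot x=f(\tau,x)=\sum_{(i,j)\in\cR}\kappa_{ij}(\tau)\,x^{y_i}(y_j-y_i)
\quad\text{on }\R^n_+,
\end{equation}
where the $\kappa_{ij}$ are measurable functions from $[0,\infty)$ to
$[\varepsilon,1/\varepsilon]$ for some $0<\varepsilon<1$. Solutions are locally
absolutely continuous and are continued as far as possible. Statements about
their derivatives are meant for almost every $\tau$. The only result we take
from the literature is the standard continuation theorem: a solution that
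remains in a compact subset of $\R^n_+$ exists for all future times.

Let $\cS$ be the span of the vectors $y_j-y_i$ with $(i,j)\in\cR$. Every
solution stays in one \emph{positive stoichiometric class}
$\cP=(p+\cS)\cap\R^n_+$, where $p\in\R^n_+$. A subset of $\cP$ is
\emph{forward invariant} if a solution that lies in it at some time
$\tau_0\ge0$ lies in it at all later times of its existence.

Let $\mu(x)=\max_i x^{y_i}$ be the largest monomial. By \eqref{eq:ode}, there
is a $\rho>0$, depending only on the network and $\varepsilon$, such that
\begin{equation}\label{eq:speed}
|f(\tau,x)|\le\rho\,\mu(x)\quad\text{for all }\tau\ge0,\ x\in\R^n_+.
\end{equation}
The Horn--Jackson function is, up to an additive constant,
\[
V(x)=\sum_{s=1}^n h(x_s),\quad\text{where }h(t)=t(\log t-1)\text{ and }h(0)=0.
\]
It is continuous on $\R^n_{\ge0}$, bounded below by $-n$, and tends to infinity
as $|x|\to\infty$. Its gradient on $\R^n_+$ is $\log x$, so
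$\ddt V(x(\tau))=\langle\log x(\tau),f(\tau,x(\tau))\rangle$ along solutions.

\section{Main result}\label{sec:main}

\begin{definition}
The system \eqref{eq:ode} is \emph{permanent} on $\cP$ if some compact subset
of $\cP$ contains each solution starting in $\cP$ from some time on.
\end{definition}

Permanence was conjectured for all weakly reversible systems, see \cite{CNP}.
Recent preprints of OpenAI \cite{O1,O2} give a proof for constant rates,
nonnegative integer complexes, and any number of linkage classes, with a convex
absorbing set. That proof rests on a piecewise affine function constructed by
induction on the dimension, followed by an iteration over scales. Craciun's
preprint \cite{C} treats the persistence of bounded solutions through toric
differential inclusions. Closer in method to \cite{BH} are the persistence
results of Feliu \cite{F} and Wiuf \cite{W}, which work with the part of $V$
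that belongs to the vanishing species. All these works cover networks that we
do not. Our aim is a simpler proof of the following statement, which is
\cite[Theorem 4.2]{BH}.

\begin{theorem}\label{thm:main}
Let \eqref{eq:ode} be a weakly reversible mass-action system with a single
linkage class and bounded kinetics, and let $\cP$ be a positive stoichiometric
class. Then all solutions starting in $\cP$ exist for all $\tau\ge0$, and
\begin{itemize}
\item[(i)] there is a compact, forward invariant set $K\subseteq\cP$ that each
of them reaches in finite time,
\item[(ii)] the system is permanent on $\cP$.
\end{itemize}
\end{theorem}

\section{Lemmata}\label{sec:lemmata}

Throughout this section and the next, the system and the class $\cP$ are as in
Theorem~\ref{thm:main}.

The first lemma amounts to \cite[Lemmata 5.1--5.4]{BH} and has its roots in
\cite{DFJN} and \cite{B}. A similar propagation of lower bounds along paths
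appears in \cite{W}. The second half of the proof replaces an appeal to Birch's
theorem by a direct estimate.

\begin{lemma}\label{lem:estimate}
For every $L>0$ there is a nonempty compact set $C_L\subseteq\cP$ such that
\[
\langle\log x,f(\tau,x)\rangle\le-L\,\mu(x)
\quad\text{for all }\tau\ge0\text{ and }x\in\cP\setminus C_L.
\]
\end{lemma}

\begin{proof}
Fix $p\in\cP$, and suppose that the inequality fails for some $\tau\ge0$ and
$x\in\cP$. We show that $x$ lies in a compact box in $\R^n_+$ that is
independent of $\tau$ and $x$, as are all constants below. The intersection of
this box with $\cP$, together with $p$, then serves as $C_L$.

Put $z_i=x^{y_i}/\mu(x)\in(0,1]$. Our assumption reads
\[
\sum_{(i,j)\in\cR}\kappa_{ij}(\tau)\,z_i\log\frac{z_j}{z_i}>-L.
\]
Since $z_i\log(z_j/z_i)\le z_j-z_i\le1$, no term exceeds $1/\varepsilon$, and
so every term exceeds $-L-|\cR|/\varepsilon$. With
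$A=(L+|\cR|/\varepsilon)/\varepsilon$, we get $z_i\log(z_j/z_i)\ge-A$, that is,
\[
z_j\ge\varphi(z_i)\quad\text{for all }(i,j)\in\cR,
\quad\text{where }\varphi(t)=te^{-A/t}.
\]
The function $\varphi$ is increasing and satisfies $0<\varphi(t)<t$ for $t>0$.
Some $z_k$ equals $1$, and every vertex can be reached from $k$ by at most
$m-1$ reactions. Hence all $z_j$ lie in $[\delta,1]$, where $\delta>0$ is
obtained by applying $\varphi$ to the number $1$ exactly $m-1$ times.

Thus $|\langle\log x,y_j-y_i\rangle|=|\log(z_j/z_i)|\le\log(1/\delta)$ for all
$(i,j)\in\cR$. These vectors $y_j-y_i$ span $\cS$, so there is a constant $A'$
with $\langle\log x,v\rangle\le A'\sum_s|v_s|$ for all $v\in\cS$. The choice
$v=x-p$ gives
\[
\sum_{s=1}^n\Big[(x_s-p_s)\log x_s-A'|x_s-p_s|\Big]\le0.
\]
The $s$th bracket is a continuous function of $x_s\in(0,\infty)$ that tends to
$+\infty$ both as $x_s\to0$ and as $x_s\to\infty$. In particular, all brackets
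are bounded below. By the inequality, each is then also bounded above, which
confines $x_s$ to a fixed compact subinterval of $(0,\infty)$.
\end{proof}

It is known that the local maxima of $V$ at the vertices of $\overline{\cP}$
can be used to keep solutions away from those vertices \cite{A08,CDSS}. The
distance term in the next proof lets us treat every boundary point in this way.

\begin{lemma}\label{lem:invariant}
Every nonempty compact set $C\subseteq\cP$ is contained in a compact, forward
invariant set $K\subseteq\cP$.
\end{lemma}

\begin{proof}
We use the following observation twice. Let $H$ be a smooth function on
$\R^n_+$, and suppose that along a solution $\ddt H(x(\tau))\le0$ whenever
$H(x(\tau))>c$. Then the inequality $H(x(\tau))\le c$, once true, remains true,
because $H(x(\tau))$ cannot increase on a time interval on which it exceeds $c$.

Let $c$ be the maximum of $V$ on $C\cup C_1$, and put
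\[
B=\{x\in\overline{\cP}\mid V(x)\le c\}.
\]
This set is compact and contains $C$. By Lemma~\ref{lem:estimate} and the
observation, $B\cap\cP$ is forward invariant. It remains to cut off the points
of $B\setminus\cP$.

Fix $b\in B\setminus\cP$, and note that $b\notin\R^n_+$. For each $s$, the
quotient $(h(t)-h(b_s))/|t-b_s|$ is bounded above as $t\ne b_s$ ranges over a
bounded subset of $(0,\infty)$. Indeed, if $b_s=0$, it equals $\log t-1$, and
if $b_s>0$, then $h$ is differentiable at $b_s$ and continuous on $[0,\infty)$.
Summing over $s$, we find an $N>0$, depending on $b$, such that
$V(x)-V(b)<N|x-b|$ for all $x\in B\cap\cP$. In terms of the function
$H_b(x)=V(x)-N|x-b|$, which is smooth on $\R^n_+$, this says
\begin{equation}\label{eq:peak}
H_b(x)<H_b(b)\quad\text{for all }x\in B\cap\cP.
\end{equation}
Take $L=N\rho$. By Lemma~\ref{lem:estimate} and \eqref{eq:speed},
\begin{equation}\label{eq:decrease}
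\ddt H_b(x(\tau))\le-L\,\mu(x(\tau))+N|\dot x(\tau)|\le0
\quad\text{whenever }x(\tau)\in\cP\setminus C_L.
\end{equation}
Let $c_b$ be the maximum of $H_b$ on $C\cup(C_L\cap B)$, which is a compact
subset of $B\cap\cP$. Then $c_b<H_b(b)$ by \eqref{eq:peak}. A point of
$B\cap\cP$ at which $H_b>c_b$ lies outside $C_L$. So, by \eqref{eq:decrease}
and the observation, the set $\{x\in B\cap\cP\mid H_b(x)\le c_b\}$ is forward
invariant.

Now define
\[
K=\{x\in B\mid H_b(x)\le c_b\text{ for all }b\in B\setminus\cP\}.
\]
This is a closed subset of $B$, hence compact, and it contains $C$. It contains
no $b\in B\setminus\cP$, because $H_b(b)>c_b$. Therefore $K\subseteq\cP$, and
$K$ is the intersection of $B\cap\cP$ with the forward invariant sets just
constructed. So $K$ is forward invariant.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:invariant}, there is a compact, forward invariant set
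$K\subseteq\cP$ that contains $C_1$. Consider a solution with $x(0)\in\cP$. By
the same lemma with $C=\{x(0)\}$, it stays in a compact subset of $\cP$. Hence
it exists for all $\tau\ge0$, and $\mu(x(\tau))\ge\mu_0$ for some $\mu_0>0$. If
it never entered $K$, then Lemma~\ref{lem:estimate} with $L=1$ would give
\[
-n\le V(x(\tau))\le V(x(0))-\mu_0\tau\quad\text{for all }\tau\ge0,
\]
which is impossible. This proves (i), and (ii) follows because $K$ is forward
invariant. \qed

\medskip
The set $K$ depends only on the network, $\varepsilon$, and $\cP$, so the same
set works for all admissible functions $\kappa_{ij}$.

\section{Examples}\label{sec:examples}

Neither example is needed for the proof.

\subsection{An example where $N$ cannot be chosen uniformly}

For the network
$\mathsf{X}\rightleftharpoons\mathsf{0}\rightleftharpoons\mathsf{Y}$, we have
$\cP=\R^2_+$. Let $b=(0,\beta)$ with $\beta>0$. Since $h$ is strictly convex,
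\[
V(0,t)-V(b)>(t-\beta)\log\beta\quad\text{for }t\ne\beta.
\]
Thus $b$ is not a local maximum of $V$, and it can be a local maximum of $H_b$
only if $N>|\log\beta|$. This bound tends to infinity as $b$ approaches the
origin, which explains why Lemma~\ref{lem:estimate} is needed for arbitrarily
large $L$.

\subsection{An example with two linkage classes, where
Lemma~\ref{lem:estimate} fails}

Take the network $\mathsf{X}\rightleftharpoons\mathsf{Y}$,
$2\mathsf{X}\rightleftharpoons3\mathsf{X}$, with rate constant $4$ for
$\mathsf{Y}\to\mathsf{X}$ and $1$ for the other reactions. Then $\cP=\R^2_+$
and
\[
\dot x=4y-x+x^2-x^3,\qquad\dot y=x-4y.
\]
On the ray $y=x/2$, the derivative of $V$ along solutions is
$x\log2+(x^2-x^3)\log x$, which is positive for all small $x>0$. So our
argument shares the limitation exhibited in \cite[Section 7]{BH}: it does not
extend as it stands to several linkage classes.

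\appendix
\section{The digraph of the implications}\label{sec:digraph}

\[
\begin{array}{ccc}
\text{Lemma~\ref{lem:estimate}}&\longrightarrow&\text{Lemma~\ref{lem:invariant}}\\
&\searrow&\downarrow\\
&&\text{Theorem~\ref{thm:main}}
\end{array}
\]

\end{document}
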